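\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\I}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A short proof of the gap phenomenon]{A short proof of the gap phenomenon for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

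\begin{abstract}
Let $1<p<\infty$ and $\alpha\in\mathbb{R}$, and let $\delta$ be the distance to the boundary of a $C^{1,\gamma}$-domain $\Omega\subsetneq\mathbb{R}^N$ whose boundary is compact. Das, Pinchover and Devyver proved that the best constant $H$ in
\[
\int_\Omega|\nabla\varphi|^p\delta^{-\alpha}\,\mathrm{d}x\geq H\int_\Omega|\varphi|^p\delta^{-(\alpha+p)}\,\mathrm{d}x
\]
is attained exactly when it is smaller than the Hardy constant at infinity. We give a short variational proof of this theorem and of the two-sided estimates for the minimizer. One argument covers bounded and exterior domains and all values of $\alpha$ and $p$. It uses no criticality theory, Green function, boundary regularity or Hopf lemma. From elliptic theory it takes only the interior continuity and positivity of nontrivial nonnegative solutions.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 49J40; Secondary 35B09, 35J92.
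\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, $1<p<\infty$, $\al\in\R$ and $0<\gamma\leq1$. Throughout, $\Om\subsetneq\R^N$ is a connected open set with compact boundary which, near each boundary point and in suitable orthogonal coordinates, is the region above the graph of a $C^{1,\gamma}$ function. It is either bounded or an \emph{exterior domain}, that is, it contains the complement of a ball. Put $\de(x)=\operatorname{dist}(x,\partial\Om)$ and
\[
\mathrm{d}\mu=\de^{-(\al+p)}\dx,\qquad
E(\varphi)=\int_\Om|\nabla\varphi|^p\de^{-\al}\dx,\qquad
M(\varphi)=\int_\Om|\varphi|^p\dmu .
\]
Let $X=\widetilde W^{1,p;\al}(\Om)$ consist of those $\varphi\in W^{1,p}_\loc(\Om)$ for which the norm $(E(\varphi)+M(\varphi))^{1/p}$ is finite, and write $\widetilde W^{1,p;\al}_0(\Om)$ for the closure of $C_c^\infty(\Om)$ in $X$. The \emph{weighted Hardy constant} is
\begin{equation}\label{eq:H}
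H=H_{\al,p}(\Om)=\inf\big\{E(\varphi)\mid \varphi\in\widetilde W^{1,p;\al}_0(\Om),\ M(\varphi)=1\big\}.
\end{equation}
Its counterpart \emph{at infinity} is
\[
\lambda^\infty=\lambda^\infty_{\al,p}(\Om)=\sup_{K\subset\Om\text{ compact}}\ \inf\big\{E(\varphi)\mid \varphi\in W^{1,p}_c(\Om\setminus K),\ M(\varphi)=1\big\},
\]
and the difference $\Gamma_{\al,p}(\Om)=\lambda^\infty-H\geq0$ is the \emph{spectral gap}. Our purpose is to give a simple proof of the following theorem of Das, Pinchover and Devyver.

\begin{theorem}[{\cite[Theorem 1.1]{DPD}}]\label{thm:main}
The infimum \eqref{eq:H} is attained if and only if $\Gamma_{\al,p}(\Om)>0$. In that case there is a positive minimizer, and every minimizer is a constant multiple of it.
\end{theorem}

A few more lines recover their estimates for the minimizer.

\begin{theorem}[{\cite[Theorems 6.1 and 7.2]{DPD}}]\label{thm:decay}
Let $u$ be a positive minimizer. Then $u\asymp\de^\nu$ near $\partial\Om$, where $\nu$ is the unique solution of
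\[
|\nu|^{p-2}\nu\,[\al+(1-\nu)(p-1)]=H,\qquad \nu>(\al+p-1)/p.
\]
If $\Om$ is unbounded, then also $u\asymp|x|^{\tilde\nu}$ for large $|x|$, where $\tilde\nu$ is the unique solution of
\[
|\tilde\nu|^{p-2}\tilde\nu\,[\al-N+1+(1-\tilde\nu)(p-1)]=H,\qquad \tilde\nu<(\al+p-N)/p.
\]
\end{theorem}

For $\al=0$ and bounded $C^2$-domains, Theorem~\ref{thm:main} is due to Marcus, Mizel and Pinchover \cite{MMP} and to Marcus and Shafrir \cite{MS}. Chabrowski and Willem \cite{CW} proved the existence part for exterior $C^2$-domains, and Lamberti and Pinchover \cite{LP} proved both parts for $C^{1,\gamma}$-domains, still with $\al=0$. The proof in \cite{DPD}, the only one we know for general $\al$, develops the method of \cite{LP}. Criticality theory turns a gap into an Agmon ground state. Sub- and supersolutions are built from the Green function of the $p$-Laplacian, using its regularity up to the boundary and the Hopf lemma. The subsolutions are then placed below the solution by comparison principles with growth conditions, which require local gradient estimates.

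\medskip

Our proof rests on three observations. First, the weights admit cutoff functions for which $\de|\nabla\chi|$ is uniformly small. A gap therefore prevents a minimizing sequence from losing mass, and the direct method gives a minimizer. Second, a minimizer $u$ can be compared with a subsolution $w$ by using $\max\{u,w\}$ as a competitor, and this needs no gradient estimate for $u$. Third, we prescribe the Riccati variable $s$ of $w$ rather than $w$ itself. In a coordinate $\tau\approx|\log\de|$, the function $w$ solves the Euler--Lagrange equation with $H$ replaced by
\[
s'(\tau)+g(s(\tau))+O(e^{-\gamma\tau}),
\]
where $g$ is a concave function whose maximum is the threshold value of $H$. At the threshold, every choice $s=\text{const}+e^{-\gamma\tau/2}$ thus gives a subsolution for large $\tau$. This holds at the boundary and at infinity alike, whatever the value of $\al+p$.

The separate devices are known. The existence proof is an $L^p$ form of IMS localization \cite[Chapter 3]{CFKS}; for other results in which a gap gives existence for the $p$-Laplacian, see \cite{BBP,DP} and the references there. The uniqueness proof is the convexity argument of Belloni and Kawohl \cite{BK}. Lemma~\ref{lem:young} is a form of Picone's inequality \cite{AH} and of the vector field method \cite{BFT}, and the Riccati substitution is standard for half-linear equations \cite{DR}. Barriers made from a regularized distance are the subject of Lieberman's paper \cite{Li}. From \cite{MMP,MS,LP,DPD} we keep the plan of the nonexistence proof: perturb a power of the distance by a lower order term (Agmon's trick), compare, and let the exponent tend to its critical value. Our contribution is to combine these devices so that the machinery described above is no longer needed.

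\medskip

We use the following notation.
\begin{itemize}
\item $p'=p/(p-1)$, and $\I_q(t)=|t|^{q-2}t$ with $\I_q(0)=0$. The maps $\I_p$ and $\I_{p'}$ are increasing, locally H\"older continuous, and inverse to each other.
\item $\Delta_p\varphi=\diver(|\nabla\varphi|^{p-2}\nabla\varphi)$ and $\Delta_{\al,p}\varphi=\diver(\de^{-\al}|\nabla\varphi|^{p-2}\nabla\varphi)$.
\item $C$ is a positive constant, not always the same, and $f_1\asymp f_2$ means $C^{-1}f_2\leq f_1\leq Cf_2$. A subscript $c$ on a function space indicates compact support.
\item Relations involving weak derivatives hold almost everywhere; for example, $|\nabla\de|=1$.
\end{itemize}

\section{Preliminaries}

\subsection{Cutoff functions}
Fix Lipschitz functions $\chi,\eta:[0,\infty)\to[0,1]$ with $\chi^p+\eta^p=1$, $\eta=0$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For instance, divide the pair $((2-t)^+,(t-1)^+)$ by its $\ell^p$-norm. For $T>0$ let $\chi_T=\chi(|\log\de|/T)$ and $\eta_T=\eta(|\log\de|/T)$. Then
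\begin{equation}\label{eq:cutoff}
\chi_T^p+\eta_T^p=1,\qquad \de\,(|\nabla\chi_T|+|\nabla\eta_T|)\leq C/T.
\end{equation}
As $\partial\Om$ is compact, the sets $K_T=\{x\in\Om\mid|\log\de(x)|\leq T\}$ are compact, and they exhaust $\Om$. The function $\chi_T$ equals $1$ on $K_T$ and vanishes outside $K_{2T}$. Part (ii) of the next lemma is Gaffney's form of the divergence theorem \cite{Ga}.

\begin{lemma}\label{lem:cutoff}
{\rm(i)} If $\varphi\in X$, then $\chi_T\varphi\to\varphi$ in $X$ as $T\to\infty$. Hence $\widetilde W^{1,p;\al}_0(\Om)=X$.

{\rm(ii)} If $Y\in W^{1,1}_\loc(\Om;\R^N)$ and $|Y|/\de+|\diver Y|\in L^1(\Om)$, then $\int_\Om\diver Y\dx=0$.
\end{lemma}

\begin{proof}
The convergence in (i) follows from \eqref{eq:cutoff} and dominated convergence. The compactly supported function $\chi_T\varphi$ is in turn a limit in $X$ of its mollifications. For (ii), let $T\to\infty$ in
\[
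\Big|\int_\Om\chi_T\diver Y\dx\Big|=\Big|\int_\Om Y\cdot\nabla\chi_T\dx\Big|\leq\frac CT\int_\Om\frac{|Y|}{\de}\dx.\qedhere
\]
\end{proof}

Thus $Q:=E-HM$ is nonnegative on all of $X$. From now on we drop the normalization and call any nonzero $u\in X$ with $Q(u)=0$ a \emph{minimizer}.

\subsection{Positivity and uniqueness}
We quote one fact from elliptic theory. It follows from the interior regularity theorem and Harnack inequality of Serrin \cite{Se} and Trudinger \cite{Tr}.
\begin{quote}
\emph{Let $A>0$ and $A,1/A,B\in L^\infty_\loc(\Om)$. A nonnegative weak solution $u\in W^{1,p}_\loc(\Om)$ of $-\diver(A|\nabla u|^{p-2}\nabla u)=Bu^{p-1}$ has a continuous representative, which is either identically zero or positive everywhere in $\Om$.}
\end{quote}

\begin{lemma}\label{lem:unique}
Every minimizer is continuous and, up to sign, positive in $\Om$. Any two minimizers are proportional.
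\end{lemma}

\begin{proof}
If $u$ is a minimizer, then $Q(u^+)+Q(u^-)=Q(u)=0$. So both $u^+$ and $u^-$ minimize $Q$ on $X$, and they solve the above equation with $A=\de^{-\al}$ and $B=H\de^{-(\al+p)}$. As $u^+u^-=0$, one of them is zero, and the other is continuous and positive.

Given positive minimizers $u$ and $v$, let $w=(u^p+v^p)^{1/p}$ and $\theta=u^p/w^p\in(0,1)$. By strict convexity,
\[
|\nabla w|^p=w^p\Big|\theta\frac{\nabla u}{u}+(1-\theta)\frac{\nabla v}{v}\Big|^p\leq|\nabla u|^p+|\nabla v|^p,
\]
with equality only where $\nabla u/u=\nabla v/v$. Hence $w\in X$ and $0\leq Q(w)\leq Q(u)+Q(v)=0$. Equality must therefore hold almost everywhere, so $\log(u/v)$ is constant.
\end{proof}

\subsection{The two ends}
We treat the boundary and infinity together. For $T>0$, the set $\Om\setminus K_T$ is the union of two disjoint open sets, which we call the \emph{ends}. We attach to them the following data, omitting the second row if $\Om$ is bounded.
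\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
End & $U_T$ & $\Sigma_T$ & $m$ & $k$\\ \hline
boundary & $\{\de<e^{-T}\}$ & $\{\de=e^{-T}\}$ & $1$ & $(\al+p-1)/p$\\ \hline
infinity & $\{\de>e^{T}\}$ & $\{\de=e^{T}\}$ & $N$ & $(N-\al-p)/p$\\ \hline
\end{tabular}
\end{center}
All these sets are subsets of $\Om$. The set $\Sigma_T$ is compact and contains $\Om\cap\partial U_T$. On either end, for $a\in\R$,
\begin{equation}\label{eq:integrable}
e^{-a|\log\de|}\in L^p(U_T;\mu)\quad\Longleftrightarrow\quad a>k.
\end{equation}
Indeed, at the boundary the integral in question is $\int_{U_T}\de^{p(a-k)-1}\dx$, and $\de$ is locally comparable to the height above the graph that represents $\partial\Om$. At infinity it is $\int_{U_T}\de^{-p(a-k)-N}\dx$, and $\de\asymp|x|$ for large $|x|$.

We need a smooth substitute for $\de$. At infinity it is $|x|$, and at the boundary it is a local average of the first order Taylor polynomials of $\de$. The elementary verification is in Appendix~\ref{app}.

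\begin{lemma}\label{lem:rho}
On each end there are $T_0\geq1$ and $\rho\in C^\infty(U_{T_0})$ such that $1/2\leq\rho/\de\leq2$, $|\nabla\rho|\geq1/2$ and, with $\varepsilon=e^{-\gamma|\log\de|}$,
\begin{equation}\label{eq:rho}
\rho/\de=1+O(\varepsilon),\qquad \nabla\rho=\nabla\de+O(\varepsilon),\qquad \rho\,\Delta_p\rho=m-1+O(\varepsilon).
\end{equation}
\end{lemma}

In $U_{T_0}$ put
\[
\tau=|\log\rho|=\mp\log\rho,\qquad Z=\de^{-\al}|\nabla\tau|^{p-2}\nabla\tau=\mp\de^{-\al}\rho^{1-p}|\nabla\rho|^{p-2}\nabla\rho,
\]
with the upper sign at the boundary and the lower sign at infinity. The field $Z$ is locally Lipschitz, and the product rule gives
\[
\de^{\al+p}\diver Z=\mp\Big(\frac\de\rho\Big)^p\Big[\rho\,\Delta_p\rho-(p-1)|\nabla\rho|^p-\al\frac\rho\de|\nabla\rho|^{p-2}\nabla\rho\cdot\nabla\de\Big].
\]
By \eqref{eq:rho} the bracket is $m-p-\al+O(\varepsilon)$. So on both ends
\begin{equation}\label{eq:tau}
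\tau=|\log\de|+O(1),\qquad \de|\nabla\tau|=1+O(e^{-\gamma\tau}),\qquad \de^{\al+p}\diver Z=pk+O(e^{-\gamma\tau}).
\end{equation}

\section{A pointwise inequality and a weak comparison principle}

Fix an end. Let $s\in C^1([0,\infty))$ be bounded, with bounded derivative. In $U_{T_0}$ define
\begin{gather*}
V_s=s(\tau)Z,\qquad w_s=\exp\Big(-\int_0^\tau\I_{p'}(s(t))\dt\Big),\\
\Lambda_s=\de^{\al+p}\diver V_s-(p-1)|s(\tau)|^{p'}(\de|\nabla\tau|)^p.
\end{gather*}
Since $\diver V_s=s'(\tau)\de^{-\al}|\nabla\tau|^p+s(\tau)\diver Z$, it follows from \eqref{eq:tau} that
\begin{equation}\label{eq:bounds}
|V_s|/\de+|\diver V_s|\leq C\de^{-(\al+p)},\qquad \de|\nabla w_s|\leq Cw_s,
\end{equation}
and that
\begin{equation}\label{eq:Lambda}
\Lambda_s=s'(\tau)+g(s(\tau))+O(e^{-\gamma\tau}),\qquad\text{where } g(\sigma)=pk\sigma-(p-1)|\sigma|^{p'}.
\end{equation}
The constants depend on $s$ only through a bound for $|s|+|s'|$. From $g'(\sigma)=p(k-\I_{p'}(\sigma))$ we see that
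\begin{equation}\label{eq:g}
\max g=g(\I_p(k))=|k|^p,\quad\text{and $g$ decreases strictly to $-\infty$ on $[\I_p(k),\infty)$.}
\end{equation}

\begin{lemma}\label{lem:young}
Every nonnegative $\varphi\in W^{1,p}_\loc(U_{T_0})$ satisfies
\begin{equation}\label{eq:young}
\de^{-\al}|\nabla\varphi|^p+\diver(\varphi^pV_s)\geq\Lambda_s\,\varphi^p\de^{-(\al+p)}.
\end{equation}
Equality holds if $\varphi$ is a positive multiple of $w_s$.
\end{lemma}

\begin{proof}
Let $\zeta=s(\tau)\varphi^{p-1}|\nabla\tau|^{p-2}\nabla\tau$. The left side of \eqref{eq:young} minus the right side is
\[
\de^{-\al}\big(|\nabla\varphi|^p+p\,\zeta\cdot\nabla\varphi+(p-1)|\zeta|^{p'}\big).
\]
This is nonnegative by Young's inequality, and it vanishes if $\zeta=-|\nabla\varphi|^{p-2}\nabla\varphi$. Positive multiples of $w_s$ satisfy this condition, because $\nabla w_s=-\I_{p'}(s(\tau))\,w_s\nabla\tau$.
\end{proof}

\begin{lemma}\label{lem:comparison}
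Let $u$ be a positive minimizer, let $T>T_0$, and let $w\in L^p(U_T;\mu)$ be a positive multiple of $w_s$.
\begin{itemize}
\item[(i)] If $\Lambda_s<H$ in $U_T$ and $w<u$ on $\Sigma_T$, then $w\leq u$ in $U_T$.
\item[(ii)] If $\Lambda_s>H$ in $U_T$ and $w>u$ on $\Sigma_T$, then $w\geq u$ in $U_T$.
\end{itemize}
\end{lemma}

\begin{proof}
In $U_T$ let $v=\max\{u,w\}$ in case (i) and $v=\min\{u,w\}$ in case (ii). Elsewhere let $v=u$. By continuity $v=u$ near $\Sigma_T$, so $v\in W^{1,p}_\loc(\Om)$, and $v\in X$ by \eqref{eq:bounds}. With $h=v^p-u^p$ we have
\begin{equation}\label{eq:difference}
\de^{-\al}\big(|\nabla v|^p-|\nabla u|^p\big)+\diver(hV_s)\leq\Lambda_s\,h\,\de^{-(\al+p)}\qquad\text{in }U_T.
\end{equation}
Indeed, on the open set $\{v\neq u\}$ we have $v=w$, and we subtract the inequality \eqref{eq:young} for $u$ from the equality for $w$. On $\{v=u\}$ we have $\nabla v=\nabla u$ almost everywhere, so both sides vanish.

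H\"older's inequality gives $|h|+\de|\nabla h|\in L^1(\Om;\mu)$. In view of \eqref{eq:bounds}, Lemma~\ref{lem:cutoff}(ii) applies to the field $hV_s$, extended by zero outside $U_T$. Using $Q(v)\geq0=Q(u)$ and then integrating \eqref{eq:difference}, we obtain
\[
H\int_{U_T}h\dmu\leq E(v)-E(u)\leq\int_{U_T}\Lambda_s\,h\dmu .
\]
In both cases $(H-\Lambda_s)h>0$ almost everywhere on $\{h\neq0\}$. Hence $h=0$, that is, $v=u$.
\end{proof}

\section{Construction of sub- and supersolutions}

On a fixed end, for $a\in\R$, let
\[
s_a^\pm(t)=\I_p(a)\pm e^{-\gamma t/2},
\]
and write $w_a^\pm$ and $\Lambda_a^\pm$ for the corresponding $w_s$ and $\Lambda_s$.

\begin{lemma}\label{lem:barrier}
We have $w_a^\pm\asymp e^{-a|\log\de|}$ in $U_{T_0}$. In particular, for $T>T_0$, $w_a^\pm\in L^p(U_T;\mu)$ if and only if $a>k$. Moreover, for all large $T$, uniformly for $a$ in a bounded set,
\begin{equation}\label{eq:barrier}
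\Lambda_a^+<g(s_a^+(\tau))\quad\text{and}\quad\Lambda_a^->g(s_a^-(\tau))\qquad\text{in }U_T.
\end{equation}
\end{lemma}

\begin{proof}
As $\I_{p'}$ is locally H\"older continuous, $\I_{p'}(s_a^\pm(t))-a$ decays exponentially, and so it is integrable on $(0,\infty)$. Thus $w_a^\pm\asymp e^{-a\tau}\asymp e^{-a|\log\de|}$, and \eqref{eq:integrable} applies. By \eqref{eq:Lambda},
\[
\Lambda_a^\pm-g(s_a^\pm(\tau))=\mp\tfrac\gamma2e^{-\gamma\tau/2}+O(e^{-\gamma\tau})
\]
uniformly for bounded $a$, which gives \eqref{eq:barrier}.
\end{proof}

A constant function $s$ gives a lower bound for $\lambda^\infty$. Let $c_\Om$ be the least value of $|k|^p$ over the one or two ends of $\Om$.

\begin{corollary}\label{cor:lambda}
$\lambda^\infty\geq c_\Om$.
\end{corollary}

\begin{proof}
Let $T$ be large and $\varphi\in W^{1,p}_c(\Om\setminus K_T)$. On each end take $s\equiv\I_p(k)$, so that $\Lambda_s\geq|k|^p-Ce^{-\gamma T}$ in $U_T$ by \eqref{eq:Lambda} and \eqref{eq:g}. Integrate \eqref{eq:young} for $|\varphi|$ over $U_T$. The divergence integrates to zero, since $\varphi|_{U_T}$ has compact support. Summing over the ends gives $E(\varphi)\geq(c_\Om-Ce^{-\gamma T})M(\varphi)$. Now let $T\to\infty$.
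\end{proof}

\section{Bounded and unbounded domains}

\begin{theorem}\label{thm:existence}
If $H<\lambda^\infty$, then there is a minimizer.
\end{theorem}

\begin{proof}
Fix $\lambda\in(H,\lambda^\infty)$, and choose $u_j\in C_c^\infty(\Om)$ with $M(u_j)=1$ and $E(u_j)\to H$. For all large $T$, the definition of $\lambda^\infty$ gives $E(\eta_Tu_j)\geq\lambda M(\eta_Tu_j)$ for every $j$. Also $E(\chi_Tu_j)\geq HM(\chi_Tu_j)$. By \eqref{eq:cutoff}, and Minkowski's inequality applied to $(\chi_T\nabla u_j,\eta_T\nabla u_j)+(u_j\nabla\chi_T,u_j\nabla\eta_T)$,
\[
H+(\lambda-H)M(\eta_Tu_j)\leq E(\chi_Tu_j)+E(\eta_Tu_j)\leq\big(E(u_j)^{1/p}+C/T\big)^p.
\]
By Rellich's theorem, a subsequence of $(u_j)$ converges to some $u$, weakly in $W^{1,p}_\loc(\Om)$ and strongly in $L^p_\loc(\Om)$. Lower semicontinuity gives $E(u)\leq H$ and $M(u)\leq1$, so $u\in X$. Along this subsequence,
\[
M(u)\geq M(\chi_Tu)=\lim_{j\to\infty}\big(1-M(\eta_Tu_j)\big)\geq1-\frac{(H^{1/p}+C/T)^p-H}{\lambda-H}.
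\]
Letting $T\to\infty$ we get $M(u)=1$. Hence $u$ is a minimizer.
\end{proof}

\begin{theorem}\label{thm:necessity}
If there is a minimizer, then $H<c_\Om$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unique} there is a continuous positive minimizer $u$. Suppose that $H\geq|k|^p$ on some end. By \eqref{eq:barrier} and \eqref{eq:g}, there is $T>T_0$ such that
\[
\Lambda_a^+<|k|^p\leq H\quad\text{in }U_T,\qquad\text{for all }a\in(k,k+1].
\]
For these $a$, the functions $w_a^+$ lie in $L^p(U_T;\mu)$ and are uniformly bounded on the compact set $\Sigma_T$. So there is $c>0$, independent of $a$, with $cw_a^+<u$ on $\Sigma_T$. Lemma~\ref{lem:comparison}(i) gives $cw_a^+\leq u$ in $U_T$. As $a\downarrow k$, the functions $w_a^+$ converge pointwise to $w_k^+$, and therefore $cw_k^+\leq u$ in $U_T$. But $w_k^+\notin L^p(U_T;\mu)$ by Lemma~\ref{lem:barrier}, which contradicts $M(u)<\infty$.
\end{proof}

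\begin{proof}[Proof of Theorem~\ref{thm:main}]
A gap gives a minimizer by Theorem~\ref{thm:existence}, and it lies in $\widetilde W^{1,p;\al}_0(\Om)$ by Lemma~\ref{lem:cutoff}(i). Conversely, if there is a minimizer, then $H<c_\Om\leq\lambda^\infty$ by Theorem~\ref{thm:necessity} and Corollary~\ref{cor:lambda}. Positivity and uniqueness were proved in Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Fix an end. By Theorem~\ref{thm:necessity} and \eqref{eq:g}, there is exactly one $a>k$ with
\[
g(\I_p(a))=\I_p(a)\,[pk-(p-1)a]=H.
\]
This says that $a=\nu$ at the boundary and $a=-\tilde\nu$ at infinity. For large $T$ we have $\I_p(k)<s_a^-(\tau)<\I_p(a)<s_a^+(\tau)$ in $U_T$, so $\Lambda_a^+<H<\Lambda_a^-$ there by \eqref{eq:g} and \eqref{eq:barrier}. Choose $C$ with $C^{-1}w_a^+<u<Cw_a^-$ on $\Sigma_T$. By Lemma~\ref{lem:comparison}, $C^{-1}w_a^+\leq u\leq Cw_a^-$ in $U_T$. Hence $u\asymp e^{-a|\log\de|}$ in $U_T$, as claimed.
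\end{proof}

\section{Concluding remarks}

\begin{remark}
(i) The proofs did not need the exact value $\lambda^\infty=c_\Om$ found in \cite{DPD}, but it follows quickly. Fix an end and $a>k$, and let $\varphi_a=\eta_Te^{-a|\log\de|}$ in $U_T$ and $\varphi_a=0$ elsewhere. Then $\varphi_a\in X$, and $\de|\nabla\varphi_a|=|a|\varphi_a$ in $U_{2T}$. As $a\downarrow k$, we have $M(\varphi_a)\to\infty$ by \eqref{eq:integrable}, while the contributions of $K_{2T}$ to $E$ and $M$ stay bounded. Thus $E(\varphi_a)/M(\varphi_a)\to|k|^p$. Since $T$ is arbitrary, truncating $\varphi_a$ as in Lemma~\ref{lem:cutoff}(i) gives $\lambda^\infty\leq|k|^p$.

(ii) The borderline case $k=0$, which occurs for $\al+p=1$ and for exterior domains with $\al+p=N$, needed no separate treatment. There $c_\Om=0$, and Theorem~\ref{thm:necessity} excludes a minimizer.

(iii) Theorem~\ref{thm:existence} and Lemma~\ref{lem:unique} use no regularity of the compact set $\partial\Om$. The H\"older continuity of the normal enters only through \eqref{eq:holder} below. It makes the error in \eqref{eq:Lambda} integrable in $\tau$, so that the derivative of a bounded function $s$ can absorb it. A $C^1$ boundary gives no such rate, and our argument does not settle the question on $C^1$-domains raised in \cite[Section 8]{DPD}.
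\end{remark}

\appendix

\section{A regularized distance}\label{app}

The construction at the boundary is an integral version of Whitney's extension formula \cite[Chapter VI]{St}; compare \cite{Li}.

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
It suffices to prove \eqref{eq:rho} almost everywhere. The other two bounds then hold everywhere in $U_{T_0}$, for large $T_0$, by continuity. Let $D\subset\Om$ be the set, of full measure, on which $\de$ is differentiable. For $x\in D$ let $\pi(x)$ be a nearest point of $\partial\Om$. The $1$-Lipschitz function $\de$ decreases at unit rate along the segment from $x$ to $\pi(x)$, and this segment meets $\partial\Om$ orthogonally. So, if $\mathbf n$ is the inner unit normal,
\begin{equation}\label{eq:normal}
\nabla\de(x)=\frac{x-\pi(x)}{|x-\pi(x)|}=\mathbf n(\pi(x)).
\end{equation}

\emph{At infinity}, take $\rho(x)=|x|$. Then $\rho\,\Delta_p\rho=N-1$. Since $\pi$ is bounded, $\rho=\de+O(1)$ and $\nabla\rho=\nabla\de+O(1/\de)$. As $\gamma\leq1$, this gives \eqref{eq:rho}.

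\emph{At the boundary}, consider the affine functions $\ell_z(y)=\de(z)+\nabla\de(z)\cdot(y-z)$, $z\in D$. Let $x,z\in D$ with $|x-z|<r:=\de(x)$. Then $|\pi(x)-\pi(z)|\leq\de(x)+|x-z|+\de(z)\leq4r$. Since $\mathbf n$ is $\gamma$-H\"older continuous on $\partial\Om$, \eqref{eq:normal} gives
\begin{equation}\label{eq:holder}
|\nabla(\ell_z-\ell_x)|=|\nabla\de(z)-\nabla\de(x)|\leq Cr^\gamma .
\end{equation}
So $\de-\ell_x$ is $Cr^\gamma$-Lipschitz on the ball $B_r(x)$, and it vanishes at $x$. Hence $|(\ell_z-\ell_x)(z)|=|(\de-\ell_x)(z)|\leq Cr^{1+\gamma}$, and by \eqref{eq:holder} again,
\begin{equation}\label{eq:value}
|(\ell_z-\ell_x)(x)|\leq Cr^{1+\gamma}.
\end{equation}

Fix $0\leq\psi\in C_c^\infty(B_{1/2}(0))$ with $\psi=1$ on $B_{1/4}(0)$. For $x,z\in\Om$ define
\[
\Phi(x,z)=\psi\Big(\frac{x-z}{\de(z)}\Big),\qquad
P(x,z)=\frac{\Phi(x,z)}{\int_\Om\Phi(x,z')\,\mathrm{d}z'},\qquad
\rho(x)=\int_D P(x,z)\,\ell_z(x)\dz .
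\]
The kernel $\Phi$ is smooth in $x$. It vanishes with all its $x$-derivatives unless $|x-z|<\de(z)/2$, in which case $\de(z)\asymp\de(x)$ and $|x-z|<\de(x)$. It equals $1$ when $|x-z|<\de(x)/5$, so the denominator of $P$ is comparable to $\de(x)^N$. Consequently $\rho\in C^\infty(\Om)$, and
\[
\int_\Om P(x,z)\dz=1,\qquad\int_\Om|\nabla_x^iP(x,z)|\dz\leq C\de(x)^{-i}\quad(i=0,1,2).
\]
For fixed $x\in D$, differentiate the identity
\[
(\rho-\ell_x)(y)=\int_DP(y,z)\,(\ell_z-\ell_x)(y)\dz
\]
up to twice in $y$, and put $y=x$. As $\ell_z-\ell_x$ is affine, \eqref{eq:holder} and \eqref{eq:value} yield, at $x$,
\[
|\rho-\de|\leq C\de^{1+\gamma},\qquad|\nabla\rho-\nabla\de|\leq C\de^\gamma,\qquad|\nabla^2\rho|\leq C\de^{\gamma-1}.
\]
Where $\de$ is small, $|\nabla\rho|$ is close to $1$, so $|\rho\,\Delta_p\rho|\leq C\de\,|\nabla^2\rho|\leq C\de^\gamma$. This proves \eqref{eq:rho} with $m=1$.
\end{proof}

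\begin{thebibliography}{99}

\bibitem{AH} W.~Allegretto and Y.~X.~Huang. A Picone's identity for the $p$-Laplacian and applications. \emph{Nonlinear Anal.}, 32:819--830, 1998.

\bibitem{BFT} G.~Barbatis, S.~Filippas and A.~Tertikas. A unified approach to improved $L^p$ Hardy inequalities with best constants. \emph{Trans. Amer. Math. Soc.}, 356:2169--2196, 2004.

\bibitem{BK} M.~Belloni and B.~Kawohl. A direct uniqueness proof for equations involving the $p$-Laplace operator. \emph{Manuscripta Math.}, 109:229--231, 2002.

\bibitem{BBP} L.~Brasco, L.~Briani and F.~Prinari. Low eigenvalues of the $p$-Laplacian in general open sets. arXiv:2602.21118, 2026.

\bibitem{CW} J.~Chabrowski and M.~Willem. Hardy's inequality on exterior domains. \emph{Proc. Amer. Math. Soc.}, 134:1019--1022, 2006.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon. Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry. Springer, Berlin, 1987.

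\bibitem{DP} U.~Das and Y.~Pinchover. The space of Hardy-weights for quasilinear equations: Maz'ya-type characterization and sufficient conditions for existence of minimizers. \emph{J. Anal. Math.}, 153:331--366, 2024.

\bibitem{DPD} U.~Das, Y.~Pinchover and B.~Devyver. On existence of minimizers for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary. \emph{J. Spectr. Theory}, 15:1089--1138, 2025. arXiv:2303.03527.

\bibitem{DR} O.~Do\v{s}l\'y and P.~\v{R}eh\'ak. Half-Linear Differential Equations. North-Holland Mathematics Studies 202, Elsevier, Amsterdam, 2005.

\bibitem{Ga} M.~P.~Gaffney. A special Stokes's theorem for complete Riemannian manifolds. \emph{Ann. of Math. (2)}, 60:140--145, 1954.

\bibitem{LP} P.~D.~Lamberti and Y.~Pinchover. $L^p$ Hardy inequality on $C^{1,\gamma}$ domains. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:1135--1159, 2019.

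\bibitem{Li} G.~M.~Lieberman. Regularized distance and its applications. \emph{Pacific J. Math.}, 117:329--352, 1985.

\bibitem{MMP} M.~Marcus, V.~J.~Mizel and Y.~Pinchover. On the best constant for Hardy's inequality in $\mathbb{R}^n$. \emph{Trans. Amer. Math. Soc.}, 350:3237--3255, 1998.

\bibitem{MS} M.~Marcus and I.~Shafrir. An eigenvalue problem related to Hardy's $L^p$ inequality. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 29:581--604, 2000.

\bibitem{Se} J.~Serrin. Local behavior of solutions of quasi-linear equations. \emph{Acta Math.}, 111:247--302, 1964.

\bibitem{St} E.~M.~Stein. Singular Integrals and Differentiability Properties of Functions. Princeton University Press, Princeton, 1970.

\bibitem{Tr} N.~S.~Trudinger. On Harnack type inequalities and their application to quasilinear elliptic equations. \emph{Comm. Pure Appl. Math.}, 20:721--747, 1967.

\end{thebibliography}

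\end{document}
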